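# A short proof of the geometric optics expansion for viscoelastic waves with singular memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grebnev and Stefanov proved a complete two-scale expansion for high-frequency solutions of a wave equation with a weakly singular, spatially dependent memory kernel. We give a short self-contained proof, in which one contour integral replaces their semigroup and regularity theory. The kernel need not be monotone, and only its leading singularity needs to have a sign. We also deduce their uniqueness theorem for the inverse problem.

## 1. The theorem

Let $n\ge2$, $0<p<1$ and $B=\{|x|\le R\}\subset\mathbb R^n$. The memory kernel is $\mathfrak m(s,x)=s^{p-1}m(s,x)$, and we write $m_j=\partial_s^jm(0,\cdot)$. We assume:

**(K)** The function $m\in C^\infty([0,\infty)\times\mathbb R^n)$ is real and vanishes for $x\notin B$. The integral $\sigma_{\mathfrak m}=\int_0^\infty\mathfrak m(s,\cdot)\,ds$ converges and is smooth. Finally, $m_0\ge0$.

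Put $\sigma=1+\varepsilon\sigma_{\mathfrak m}$ and $(\mathfrak m*v)(t,x)=\int_0^\infty\mathfrak m(s,x)v(t-s,x)\,ds$. The viscoelastic wave operator is

$$
\begin{aligned}
Pu&=\partial_t^2u-\Delta u-\varepsilon\nabla\cdot\int_0^\infty\mathfrak m(s,x)\big(\nabla u(t,x)-\nabla u(t-s,x)\big)\,ds\\
&=\partial_t^2u-\nabla\cdot\sigma\nabla u+\varepsilon\nabla\cdot(\mathfrak m*\nabla u).
\end{aligned}
$$

Let $\omega$ be a unit vector, let $\lambda$ range over a compact interval in $(0,\infty)$, and take $\varepsilon=h^{1-p}$. The problem is

$$
Pu=0\ \ (0\le t\le T),\qquad u|_{t=0}=2\chi e^{i\lambda x\cdot\omega/h},\qquad u_t|_{t=0}=0,\qquad u|_{(-\infty,0)\times B}=0. \tag{1}
$$

Functions given for $t\ge0$ are always extended by zero inside the memory integral.

As in [GS], the wave moving in the direction $-\omega$ travels away from $B$. That is, $\chi$ is supported in the open set

$$
\Lambda_\omega=\{x:\ x-r\omega\notin B\ \text{ for all } r\ge0\}.
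$$

Remark 6 treats an arbitrary $\chi\in C_c^\infty(\mathbb R^n\setminus B)$.

### The eikonal and transport equations

The eikonal equation is

$$
\sigma|\nabla\psi|^2=1,\qquad \psi=x\cdot\omega\ \text{ on }\Lambda_\omega. \tag{2}
$$

Set $C_q=\Gamma(q)e^{i\pi q/2}$. Define differential operators by

$$
M_jb=\frac{C_{p+j}}{j!\,\lambda^{p+j}}\,\partial_s^j\big[m(s,x)b(t-s,x)\big]_{s=0}\quad(j\ge0),\qquad M_j=0\quad(j<0),
$$

$$
W_0=\partial_t+\sigma\nabla\psi\cdot\nabla+\tfrac12\nabla\cdot(\sigma\nabla\psi),\qquad
W_1=\tfrac{i}{2\lambda}(\partial_t^2-\nabla\cdot\sigma\nabla),\qquad W_j=0\quad(j\ge2),
$$

$$
L_jb=W_jb-\tfrac{i\lambda}{2\sigma}M_jb-\tfrac12\big[\nabla\cdot(\nabla\psi\,M_{j-1}b)+\nabla\psi\cdot M_{j-1}\nabla b\big]+\tfrac{i}{2\lambda}\nabla\cdot M_{j-2}\nabla b. \tag{3}
$$

The transport equations are

$$
L_0a_j=-\sum_{l=1}^jL_la_{j-l},\qquad a_0|_{t=0}=\chi,\qquad a_j|_{t=0}=0\quad(j\ge1). \tag{4}
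$$

These are the transport equations of [GS], written explicitly to all orders. In particular, $L_0=W_0-\frac i2C_p\lambda^{1-p}m_0/\sigma$ is their operator $\mathcal T$.

For functions of $(t,x)$, the symbols $O(h^N)$, $O(h^\infty)$ and $\sim$ refer to every $C^k$ norm, uniformly in $\lambda$.

**Theorem 1.** *Assume* (K). *Let $\chi\in C_c^\infty(\Lambda_\omega)$ and $T>0$, and let $D$ be any sufficiently large ball centered at $0$.*

(a) *For small $\varepsilon\ge0$, equation* (2) *has a solution $\psi$ on $D$, and* (4) *has solutions $a_j$ for $|t|\le T$, compactly supported in $D$. They are smooth in $(t,x,\lambda,\varepsilon)$ up to $\varepsilon=0$. On $\Lambda_\omega$ they coincide with the phase and amplitudes for $\mathfrak m=0$.*

(b) *For $\varepsilon=h^{1-p}$ and small $h>0$, problem* (1) *has a smooth solution, which is unique even among distributions. It is a sum $u=u_{\rm in}+u_{\rm out}$ of two exact solutions of $Pu=0$, with*

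$$
u_{\rm in}=e^{i\lambda(\psi-t)/h}a(t,x)+O(h^\infty),\qquad
u_{\rm out}=e^{i\lambda(x\cdot\omega+t)/h}a(-t,x)+O(h^\infty),\qquad a\sim\sum_{j\ge0}h^ja_j .
$$

*The amplitude $a(-t,\cdot)$ is supported in $\operatorname{supp}\chi-t\omega\subset\Lambda_\omega$. Thus $u_{\rm out}$ is the free geometric optics solution moving away from $B$.*

Taylor expansion of the $a_j$ in $\varepsilon$ gives the two-scale expansion in the powers $h^{j+(1-p)\ell}$.

### Previous results and what is new

Theorem 1 is the main theorem of Grebnev and Stefanov [GS, Theorem 3.1]. They assume that $\mathfrak m\ge0$, $\partial_s\mathfrak m\le0$, and $\partial_x^\beta\mathfrak m\in L^1_sL^\infty_x$ for all $\beta$. Their hypotheses imply (K). For smooth kernels, expansions and inverse results are due to Romanov [R] and to Covi, de Hoop and Salo [CHS].

The proof in [GS] is the only one I know for the singular case. Its main burden is the passage from an approximate solution to an exact one, which occupies their Section 7. That section:

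- builds a history space in the manner of Dafermos [D], with a shift semigroup on it;
- applies the Lumer–Phillips theorem and identifies mild solutions with weak ones;
- derives compatibility conditions of every order;
- obtains spatial regularity by a descending induction on elliptic Volterra equations.

The proof below needs none of these steps. The residual of the approximate solution is $O(h^\infty)$, so we can afford any finite loss of derivatives. A polynomial resolvent bound is therefore enough. That bound follows from the first term of the same elementary expansion that produces the transport equations. Spatial regularity comes from dividing by a scalar coefficient, and uniqueness comes from time reversal. The argument also removes monotonicity, which [GS] suspected was unnecessary for well-posedness.

The ansatz with an $\varepsilon$-dependent phase is that of [GS]. Coercivity in the Laplace variable is a classical device; see Bamberger and Ha Duong [BH] and, for viscoelasticity, Brown, Du, Eruslu and Sayas [BDES]. Trostorff [T] obtains weak solvability for nonmonotone kernels from a related one-sided bound. What is new is the short proof of Theorem 1 and its weaker hypotheses. I do not reprove the sharp finite-order regularity for general prehistories in [GS, Theorem 7.4], which turns out not to be needed.

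No result from these papers is used. Besides calculus and ODE theory, we use the Lax–Milgram lemma, Fourier inversion, Cauchy's theorem and Sobolev embedding. For the flat operator $\Box=\partial_t^2-\Delta$ we use solvability, energy estimates and finite propagation speed.

**A reduction.** In (1), the convolution involves only $s\le T$. Keeping $\sigma$ unchanged, we multiply $m$ by a cutoff in $s$ equal to $1$ on $[0,T+1]$. From now on the kernel in $\mathfrak m*$ has compact support.

## 2. One integral

The following is a form of the classical lemmas of Watson and Erdélyi [E].

**Lemma 2.** *Let $g\in C^\infty([0,\infty))$ vanish for $s\ge S$. For $N\ge1$, $\operatorname{Re}z\ge0$ and $z\ne0$,*

$$
\Big|\int_0^\infty e^{-zs}s^{p-1}g(s)\,ds-\sum_{j<N}\frac{\Gamma(p+j)}{j!}g^{(j)}(0)\,z^{-p-j}\Big|\le C_{N,p,S}\,\|g\|_{C^N}|z|^{-N}.
$$

*Proof.* By continuity we may assume $\operatorname{Re}z>0$. The difference on the left is then $\int_0^\infty e^{-zs}\rho(s)\,ds$, where

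$$
\rho(s)=s^{p-1}\Big(g(s)-\sum_{j<N}g^{(j)}(0)\frac{s^j}{j!}\Big).
$$

Taylor's formula gives $|\rho^{(k)}(s)|\le C\|g\|_{C^N}s^{p-1+N-k}$ for $k\le N$. For $s\ge S$ we also have $|\rho^{(N)}(s)|\le C\|g\|_{C^N}s^{p-2}$. Hence $\rho^{(k)}(0)=0$ for $k<N$, and $\|\rho^{(N)}\|_{L^1}\le C\|g\|_{C^N}$. Integrate by parts $N$ times. ∎

## 3. Solving the equation

**Proposition 3.** *There is $\varepsilon_0>0$ such that the following holds for $0\le\varepsilon\le\varepsilon_0$. Let $f\in C_c^\infty(\mathbb R^{1+n})$ vanish for $t\le\delta$, where $\delta>0$. Then $Pw=f$ has a smooth solution vanishing for $t\le\delta$, and*

$$
\|\partial_t^jw(t)\|_{H^l}\le C\,e^{t}\int\|\partial_s^{\,j+2l+2}f(s)\|_{H^l}\,ds\qquad(j\ge0,\ l\ge1), \tag{5}
$$

*with $C=C(l)$ independent of $\varepsilon$ and $f$.*

*Proof.* Let hats denote the Laplace transform in time, and let $\gamma=\operatorname{Re}z\ge1$. For $v=v(x)$ we have $P(e^{zt}v)=e^{zt}P(z)v$, where

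$$
P(z)=z^2-\nabla\cdot A\nabla,\qquad A(z,x)=\sigma(x)-\varepsilon\widehat{\mathfrak m}(z,x).
$$

The function $\widehat{\mathfrak m}$ and each of its $x$-derivatives are bounded uniformly in $z$. For small $\varepsilon$ the same therefore holds for $A$ and $1/A$.

Lemma 2 with $N=1$ gives $z\widehat{\mathfrak m}=\Gamma(p)m_0z^{1-p}+O(1)$. Since $m_0\ge0$ and $\operatorname{Re}z^{1-p}\ge0$, we get $\operatorname{Re}(z\widehat{\mathfrak m})\ge-C$. Writing $\bar z=2\gamma-z$, we obtain for small $\varepsilon$

$$
\operatorname{Re}(\bar zA)=\gamma\,(\sigma-2\varepsilon\operatorname{Re}\widehat{\mathfrak m})+\varepsilon\operatorname{Re}(z\widehat{\mathfrak m})\ \ge\ \gamma(1-C\varepsilon)-C\varepsilon\ \ge\ \tfrac12 .
$$

Consequently, for $v\in H^1(\mathbb R^n)$,

$$
\operatorname{Re}\big(\bar z\,\langle P(z)v,v\rangle\big)=\gamma|z|^2\|v\|_{L^2}^2+\int\operatorname{Re}(\bar zA)|\nabla v|^2\,dx\ \ge\ \tfrac12\|v\|_{H^1}^2 .
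$$

By Lax–Milgram, $P(z):H^1\to H^{-1}$ has an inverse of norm at most $2|z|$. The inverse is holomorphic in $z$ because $P(z)$ is.

If $P(z)v=F$, then $\Delta v=(z^2v-\nabla A\cdot\nabla v-F)/A$. Thus $\|v\|_{H^{l+1}}\le C(|z|^2\|v\|_{H^l}+\|F\|_{H^{l-1}})$ for $l\ge1$. By induction,

$$
\|P(z)^{-1}F\|_{H^l}\le C|z|^{2l}\|F\|_{H^l}. \tag{6}
$$

Now define

$$
w(t)=\frac1{2\pi i}\int_{\operatorname{Re}z=\gamma}e^{zt}P(z)^{-1}\hat f(z)\,dz .
$$

For every $N$, integration by parts gives $\|\hat f(z)\|_{H^l}\le e^{-\gamma\delta}|z|^{-N}\int\|\partial_s^Nf\|_{H^l}\,ds$. By (6), the integral defining $w$ converges with all derivatives. It is independent of $\gamma\ge1$ by Cauchy's theorem, and $Pw=f$ by Fourier inversion.

Taking $N=j+2l+2$ gives (5) with $e^{\gamma(t-\delta)}$ in place of $e^t$, and with $C$ independent of $\gamma$. The choice $\gamma=1$ proves (5). Letting $\gamma\to\infty$ shows that $w(t)=0$ for $t<\delta$. ∎

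**Corollary 4 (uniqueness).** *If a distribution $v$ on $\{t<T\}$ vanishes for $t<0$ and satisfies $Pv=0$, then $v=0$.*

*Proof.* Take any $f\in C_c^\infty(\{t>0\})$, and let $w$ be given by Proposition 3. The right side of $\Box w=f+(\Box-P)w$ has compact $x$-support. By finite propagation speed, so does $w$ on bounded time intervals.

Write $\check w(t)=w(T-t)$. Transposing $P$ only replaces $t-s$ by $t+s$ in the memory integral, so the transpose maps $\check w$ to $\check f$. The support of $\check w$ meets $\{t\ge0\}$ in a compact subset of $\{t<T\}$. Hence $\langle v,\check f\rangle=\langle Pv,\check w\rangle=0$. Since $\check f$ is an arbitrary test function on $\{t<T\}$, we get $v=0$. ∎

**Corollary 5 (correction).** *Let $V=V_h$ be smooth on $[0,T+1]\times\mathbb R^n$ and supported in a fixed compact set disjoint from $\{0\}\times B$. Suppose $PV=O(h^\infty)$. Then $Pu=0$ has a smooth solution $u=V+O(h^\infty)$ on $[0,T]\times\mathbb R^n$ with the same Cauchy data as $V$.*

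*Proof.* Since $P$ is local in $x$ and causal in $t$, the function $PV$ is also supported in a fixed compact set disjoint from $\{0\}\times B$. Solve $\Box w_0=PV$ with zero Cauchy data. The energy estimates give $w_0=O(h^\infty)$. By finite propagation speed, $w_0$ vanishes near $B$ for $t\le\delta$, with $\delta>0$ independent of $h$.

Therefore $f=PV-Pw_0=(\Box-P)w_0$ is smooth, is $O(h^\infty)$, and is supported in $[\delta,T+1]\times B$. Cut $f$ off between $t=T$ and $t=T+1$, and let $w$ be given by Proposition 3. By (5) and Sobolev embedding, $w=O(h^\infty)$ for $t\le T$. Take $u=V-w_0-w$. ∎

## 4. Proof of Theorem 1

Let $D$ contain $B$ and all points within distance $2T+3$ of $\operatorname{supp}\chi$. We construct the amplitudes for $|t|\le T+1$.

**The phase.** Put $q(x,\xi)=\frac12\sigma(x)|\xi|^2$. For $\eta\perp\omega$, let $r\mapsto(\Phi,\xi)(\eta+r\omega)$ be the Hamiltonian trajectory of $q$ that equals $(\eta+r\omega,\omega)$ for $r\le-R$.

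The map $\Phi$ depends smoothly on $\varepsilon$. It is the identity when $\varepsilon=0$, and it is the identity on $\Lambda_\omega$ for every $\varepsilon$. For small $\varepsilon$, it therefore maps $2D$ diffeomorphically onto a set containing $\overline D$. Define $\psi$ by $\psi(\Phi(\eta+r\omega))=r$.

Conservation of $q$ gives $\xi\cdot\partial_r\Phi=2q=1$. Then Hamilton's equations give

$$
\partial_r(\xi\cdot\partial_\eta\Phi)=\partial_r\xi\cdot\partial_\eta\Phi-\partial_\eta\xi\cdot\partial_r\Phi=-\partial_\eta\big[q(\Phi,\xi)\big]=0 .
$$

So $\xi\cdot\partial_\eta\Phi=0$ for all $r$, since this holds for $r\le-R$. Thus $\xi\cdot d\Phi=dr$, which means $\xi=(\nabla\psi)\circ\Phi$. This proves (2), and it shows that $\partial_r\Phi=(\sigma\nabla\psi)\circ\Phi$.

**The amplitudes.** For $y$ near $\operatorname{supp}\chi$, the ray $x=\Phi(y+t\omega)$ starts at $y$ and has speed $\sqrt\sigma\le2$. It therefore stays in $D$. In the coordinates $(t,y)$, the operator $L_0$ is $\partial_t$ plus a smooth function. Hence (4) is a sequence of linear ODEs, whose solutions are smooth in all variables and parameters. The $L_j$ are differential operators, so every $a_j$ is supported in the tube

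$$
\Sigma=\{(t,\Phi(y+t\omega)):\ y\in\operatorname{supp}\chi,\ |t|\le T+1\}.
$$

Suppose $(t,x)\in\Sigma$ and $x\in\Lambda_\omega$. Then $x=y+t\omega$, because $\Phi(x)=x$ and $\Phi$ is injective. The whole segment from $y$ to $x$ lies in $\Lambda_\omega$, where the $L_j$ are those of the free equation. So on $\Lambda_\omega$ the $a_j$ are the free amplitudes. This proves (a). Note also that for $t\le0$ the section of $\Sigma$ at time $t$ is $\operatorname{supp}\chi+t\omega\subset\Lambda_\omega$.

Choose $h_j\downarrow0$ with $h_j\|a_j\|_{C^j}\le2^{-j}$ for all $\lambda$ and all small $\varepsilon$. Form the Borel sum

$$
a=a_0+\sum_{j\ge1:\ h\le h_j}h^ja_j .
$$

Then $a\sim\sum h^ja_j$, $\operatorname{supp}a\subset\Sigma$, and $a|_{t=0}=\chi$.

**The residual.** Put $\tau=\lambda/h$ and $\varepsilon=h^{1-p}$. Let $b=O(1)$ be supported in $\Sigma$. It vanishes near $B$ for $t\le0$. Hence $s\mapsto m(s,x)b(t-s,x)$ is smooth and compactly supported, with uniformly bounded derivatives in $(s,t,x)$. Apply Lemma 2 with $z=-i\tau$ to this function and to its $(t,x)$-derivatives. This gives

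$$
Mb:=\varepsilon\int_0^\infty e^{i\tau s}\,\mathfrak m(s,x)\,b(t-s,x)\,ds\ \sim\ \sum_{j\ge0}h^{j+1}M_jb .
$$

With $\widetilde\nabla=\nabla+i\tau\nabla\psi$, we have the exact identity

$$
e^{-i\tau(\psi-t)}P\big(e^{i\tau(\psi-t)}b\big)=(\partial_t-i\tau)^2b-\widetilde\nabla\cdot\sigma\widetilde\nabla b+\widetilde\nabla\cdot M\widetilde\nabla b .
$$

By (2), the first two terms on the right sum to $-2i\tau(W_0+hW_1)b$. The third equals

$$
-\tau^2\sigma^{-1}Mb+i\tau\big[\nabla\cdot(\nabla\psi\,Mb)+\nabla\psi\cdot M\nabla b\big]+\nabla\cdot M\nabla b .
$$

Comparing with (3), the whole right side has the expansion $-2i\tau\sum_jh^jL_jb$. For $b=a$, all powers of $h$ cancel by (4). Therefore

$$
U:=e^{i\tau(\psi-t)}a\quad\text{satisfies}\quad PU=O(h^\infty)\quad\text{for }|t|\le T+1 .
$$

**The exact solution.** For $t\ge0$ put $U^-(t)=U(-t)$. Since $U$ vanishes near $B$ at nonpositive times,

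$$
PU^-(t)=(\Box U)(-t)=(PU)(-t)=O(h^\infty).
$$

For $t\ge0$, both $U$ and $U^-$ are supported where $\operatorname{dist}(x,\operatorname{supp}\chi)\le2t$. Corollary 5 gives exact solutions $u_{\rm in}=U+O(h^\infty)$ and $u_{\rm out}=U^-+O(h^\infty)$. Their sum has Cauchy data

$$
(2U(0),\,0)=(2\chi e^{i\tau x\cdot\omega},\,0),
$$

so it solves (1). The difference of any two solutions, extended by zero to $t<0$, vanishes by Corollary 4. This proves (b). ∎

**Remark 6.** Since $B$ is convex, $\mathbb R^n\setminus B=\Lambda_\omega\cup\Lambda_{-\omega}$. So any $\chi\in C_c^\infty(\mathbb R^n\setminus B)$ splits as $\chi_1+\chi_2$, with $\chi_1\in C_c^\infty(\Lambda_\omega)$ and $\chi_2\in C_c^\infty(\Lambda_{-\omega})$. The solution for $(\chi_2,\omega)$ is the complex conjugate of the solution for $(\bar\chi_2,-\omega)$. Theorem 1 therefore describes both pieces.

## 5. The inverse problem

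The uniqueness theorem [GS, Theorem 5.1] now follows, again under (K) alone. The final induction below is theirs. A logarithmic derivative replaces their argument for recovering the phase from its exponential.

**Theorem 7.** *Assume* (K), *and fix $\lambda$ and $T$. For each $\omega$, fix $\chi_\omega\in C_c^\infty(\mathbb R^n\setminus B)$. Suppose that every line $\ell$ of direction $\omega$ meeting $B$ contains a point $y$ with $\chi_\omega(y)\ne0$, such that the segment from $y$ to $x=y+T\omega$ meets $B$ and $x\notin B$.*

*Then the solutions of* (1), *observed at time $T$ near these points $x$ for all small $h$, determine $\sigma_{\mathfrak m}$ and all the $m_j$.*

*Proof.* By the Fourier slice theorem, a function in $C_c^\infty(\mathbb R^n)$ is determined by its line integrals. We recover these integrals.

Fix $\ell,y,x$ as in the statement, and split $\chi_\omega$ as in Remark 6. We have $y\notin\Lambda_{-\omega}$, so $\chi_1(y)\ne0$. We also have $x\in\Lambda_{-\omega}\setminus\Lambda_\omega$. By Theorem 1, near $x$ and modulo $O(h^\infty)$, the wave generated by $\chi_2$ is independent of the kernel, and the outgoing wave of $\chi_1$ vanishes. The data thus determine, near $x$ and modulo $O(h^\infty)$, the function $U(T,\cdot)$ built from $\chi_1$.

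*Recovery of $m_0$.* Solving (4) at $\varepsilon=0$ gives

$$
a_0(T,x)\big|_{\varepsilon=0}=\chi_1(y)\exp\Big(\tfrac i2C_p\lambda^{1-p}\int_\ell m_0\Big)\ne0 .
$$

Its modulus is $\lim_{h\to0}|U(T,x)|$. Since $\operatorname{Im}C_p\ne0$, this determines $\int_\ell m_0$.

*Recovery of $\sigma_{\mathfrak m}$.* Let $\psi_1=\partial_\varepsilon\psi|_{\varepsilon=0}$. Since $h=o(\varepsilon)$, at $(T,x)$ we have

$$
\frac{h\nabla U}{i\lambda U}=\nabla\psi+O(h)=\omega+\varepsilon\nabla\psi_1+o(\varepsilon).
$$

So $\nabla\psi_1(x)$ is known. Differentiating (2) gives $2\omega\cdot\nabla\psi_1=-\sigma_{\mathfrak m}$, with $\psi_1=0$ on $\Lambda_\omega$. Hence $\psi_1(x')=-\frac12\int_{x'+\mathbb R\omega}\sigma_{\mathfrak m}$ for $x'$ near $x$. Varying $\ell$, we learn the gradient of the compactly supported function $\eta\mapsto\int_{\eta+\mathbb R\omega}\sigma_{\mathfrak m}$ on $\omega^\perp$. This determines the function itself.

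*Recovery of $m_j$ for $j\ge1$.* Suppose two kernels give the same data and have the same $\sigma_{\mathfrak m},m_0,\dots,m_{j-1}$. Mark the quantities of the second kernel with tildes. The two kernels share $\psi$, the operators $L_0,\dots,L_{j-1}$, and the amplitudes $a_0,\dots,a_{j-1}$. By (3) and (4),

$$
L_0(a_j-\tilde a_j)=\kappa_j\,\sigma^{-1}(m_j-\tilde m_j)\,a_0,\qquad \kappa_j=\frac{iC_{p+j}\lambda^{1-p-j}}{2\,j!}\ne0 .
$$

Set $\varepsilon=0$, divide by $a_0$, and integrate along $\ell$, using $L_0a_0=0$. At $(T,x)$ this yields

$$
\kappa_j\int_\ell(m_j-\tilde m_j)=\frac{a_j-\tilde a_j}{a_0}\Big|_{\varepsilon=0}=\lim_{h\to0}\frac{U-\tilde U}{h^jU}=0 .
$$

Hence $m_j=\tilde m_j$, and induction completes the proof. ∎
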